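\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\proj}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Grass}{\operatorname{Gr}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}

\begin{document}
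\title{Smooth and singular spaces of simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compactifications of configuration spaces, space of simplices, flag matroids.}

\begin{abstract}
We show that the Babson--Gunnells--Scott space of complete simplices in $\proj^n$ is nonsingular exactly when $n\le3$. We construct smooth symmetric replacements for $n=4,5$, and prove that an equivariant resolution smooth over the integers exists exactly when $n\le 4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $X^\circ$ be the variety of ordered $(n+1)$-tuples of points that span $\proj^n$. Such a tuple is the vertex set of a simplex, and the spans of the faces embed $X^\circ$ in a product of Grassmannians. The closure $X$ is the \emph{space of simplices}, one of Magyar's configuration varieties \cite{Mag}. The problem is to desingularize $X$ while keeping the actions of $\GL_{n+1}$ and $S_{n+1}$. For triangles this goes back to Schubert \cite{Schu}.

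Babson, Gunnells, and Scott \cite{BGS} defined a blowup $\tilde X\to X$, the space of \emph{complete simplices}. Their main theorem is that $\tilde X$ is nonsingular for $n=3$, and in \cite{BGS2} they showed that its boundary then has normal crossings. They conjectured \cite[1.3]{BGS} that $\tilde X$ is nonsingular for every $n$.

\subsection{}
In this paper we settle the conjecture in every dimension, and then ask how far the construction can be repaired. Each pair of adjacent faces of equal dimension determines a divisor on $X$, along which the two faces coincide. We call a blowup of $X$ \emph{monomial} if its center is defined by monomials in the equations of these divisors; $\tilde X$ is an example. We prove the following.
\begin{itemize}
\item The variety $\tilde X$ is nonsingular \emph{if and only if $n\le3$}. For every $n\ge4$ it has a point where it is, up to smooth factors, the cone $ab=cd$ (Theorem~\ref{thm:sing}).
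\item For $n=4$ and $n=5$, a further symmetric monomial blowup is nonsingular and has normal crossing boundary (Theorems~\ref{thm:four} and~\ref{thm:five}).
\item The space $X$ has a $\GL_{n+1}$-equivariant resolution that is smooth over $\Z$ \emph{if and only if $n\le4$} (Theorem~\ref{thm:Z}). No restriction is placed on how the resolution is constructed.
\item For $n\ge7$, every monomial blowup of the complex variety $X$ is singular, and so is its normalization (Theorem~\ref{thm:seven}).
\end{itemize}
Over $\C$, equivariant resolutions always exist by Hironaka's theory; the point of the second statement is that monomial centers suffice. Our centers depend on the choice of a subdivision of a cone, and we do not give them in closed form. We do not know whether some monomial blowup is nonsingular over $\C$ when $n=6$.

\subsection{}
The geometry of $X$ is closely tied to that of the variety of complete flags in $\C^{n+1}$ with nonzero Pl\"ucker coordinates. Corey and Olarte \cite{CO} proved that the initial degenerations of this variety are smooth for $n\le3$, and that the Chow quotient of the flag variety is smooth for $n=3$; see also \cite{BOS}. We extend the first statement to $n\le5$. To pass from it to a compactification we use Tevelev's method \cite{Tev}. Our use of towers of linear spaces is in the spirit of Schock \cite{Scho}.

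That matroid strata govern the singularities of such compactifications is familiar from the work of Lafforgue \cite{Laf} and Keel--Tevelev \cite{KT} on Grassmannians. Corey and Luber \cite{CL} found singular strata for matroids of rank $3$ on twelve elements. With flags of matroids, eight elements turn out to be enough.

\subsection{}
The paper is arranged as follows. Section~\ref{s:setup} fixes notation. Section~\ref{s:sing} exhibits the singular point, which arises when two vertices of a $4$-simplex collide at one place and the other three at another. Section~\ref{s:local} embeds a chart of $X$ in a toric variety, and section~\ref{s:nonsing} uses this to build the smooth spaces. Section~\ref{s:obs} derives the two obstructions by following orbits of a one-parameter subgroup to the boundary.

\section{Notation and the basic variety $X$}\label{s:setup}

\subsection{}
Put $N=n+1$, $[N]=\{1,\dots,N\}$, and $G=\GL_N$. We work over a ring $\Bbbk$, which is $\C$ or $\Z$. For $I\subset[N]$, let $E_I$ be the span of the standard basis vectors $e_i$, $i\in I$. We write $Kij$ for $K\cup\{i,j\}$, and so on.

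A point of $X^\circ$ is given by an invertible matrix with columns $v_1,\dots,v_N$, each up to scale. The scheme $X$ is the reduced closure of $X^\circ$ in $\prod_I\Grass(|I|,N)$. It carries tautological bundles $F_I$, and $F_I$ is a subbundle of $F_J$ when $I\subset J$.

Let $v_i$ be local generators of the line bundles $F_i$, and let $\omega_I$ generate $\det F_I$. Then
\[
v_I:=\textstyle\bigwedge_{i\in I}v_i=a_I\,\omega_I
\]
for a local function $a_I$. These functions define an invertible ideal sheaf $\fa_I$.

\subsection{}
The hypersimplex $\Delta_k$ has the $k$-subsets of $[N]$ as vertices. Its edges are the pairs $\alpha=\{Ki,Kj\}$, and we call $\{i,j\}$ the \emph{direction} of $\alpha$. The \emph{edge ideal} $\cI_\alpha$ defines the locus where $F_{Ki}=F_{Kj}$, that is, the zero scheme of
\[
(F_{Ki}/F_K)\otimes(F_{Kj}/F_K)\longrightarrow\det(F_{Kij}/F_K).
\]

\begin{lemma}\label{lem:edge}
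We have $\cI_\alpha=\fa_K\,\fa_{Kij}\,\fa_{Ki}^{-1}\,\fa_{Kj}^{-1}$.
\end{lemma}

\begin{proof}
Choose $s_i,s_j$ with $\omega_{Ki}=\omega_K\wedge s_i$ and $\omega_{Kj}=\omega_K\wedge s_j$. Then $\omega_K\wedge s_i\wedge s_j=x\,\omega_{Kij}$, where $x$ generates $\cI_\alpha$. Write $v_i\equiv c_is_i$ and $v_j\equiv c_js_j$ modulo $F_K$. Up to sign, $a_{Ki}=a_Kc_i$, $a_{Kj}=a_Kc_j$, and $a_{Kij}=a_Kc_ic_jx$.
\end{proof}

\subsection{}\label{ss:faces}
A face of dimension $\ge2$ of a hypersimplex has the form
\[
\beta=\{K\cup A\mid A\subset L,\ |A|=r\},\qquad K\cap L=\varnothing,\quad |L|\ge3,\quad 0<r<|L|.
\]
Every pair in $L$ is the direction of some edge of $\beta$. Let $\cI_\beta$ be the sum of the ideals $\cI_\alpha$ over the edges of $\beta$.

In \cite[\S3]{BGS}, each $\beta$ gives a bundle $E_\beta\to X$ with a section and a diagonal subbundle. One blows up the diagonals, and $\tilde X$ is the closure of $X^\circ$ in the fiber product of the blowups. The ideal of the diagonal pulls back along the section to $\cI_\beta$. Hence $\tilde X$ is the blowup of $X$ along $\prod_\beta\cI_\beta$.

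\begin{definition}
A \emph{monomial blowup} of $X$ is the blowup of a nonzero ideal that is a finite sum of products of edge ideals. It is \emph{symmetric} if this ideal is $S_N$-stable.
\end{definition}

A monomial blowup is projective and $G$-equivariant, and is an isomorphism over $X^\circ$.

\section{A singular point of $\tilde X$}\label{s:sing}

In this section $\Bbbk=\C$. We first cut $X$ down to a slice.

\begin{lemma}\label{lem:slice}
Let $I_1,\dots,I_N\subset[N]$ satisfy $j\in I_j$, and $I_i\subset I_j$ whenever $i\in I_j$. Let $\Sigma\subset X$ be the closed subscheme on which $F_{I_j}=E_{I_j}$ for all $j$. Then $\Sigma$ is integral, and the action map $G\times\Sigma\to X$ is smooth.
\end{lemma}

\begin{proof}
The map $(g,s)\mapsto(g,gs)$ identifies $G\times\Sigma$ with the scheme of pairs $(g,x)$ such that $gE_{I_j}=F_{I_j}(x)$ for all $j$. By the hypothesis, this is equivalent to asking that $ge_j\in F_{I_j}(x)$ for all $j$. So $G\times\Sigma$ is a nonempty open subset of the total space of $\bigoplus_jF_{I_j}$.
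\end{proof}

\subsection{}\label{ss:family}
Assume $N\ge5$. Take $I_2=\{1,2,3\}$, $I_4=\{3,4\}$, $I_5=\{1,3,4,5\}$, and $I_j=\{j\}$ otherwise. Let $W\subset\A^7$ be the hypersurface $ab=cd$, in coordinates $(a,b,c,d,\kappa,\lambda,\mu)$, and let $w_0=(0,0,0,0,1,1,2)$. Put
\[
z_2=e_3+\kappa b\,e_2,\qquad z_5=\lambda e_1+\mu e_4+c\,e_5,
\]
and consider the family of simplices with vertices
\[
v_2=e_1+a z_2,\qquad v_4=e_3+b\,e_4,\qquad v_5=e_3+b z_5,\qquad v_j=e_j\ \text{ otherwise.}
\]
The six nonconstant coefficients $a,\kappa ab,b,\lambda b,\mu b,bc$ generate the function field of $W$. They are also coordinates on a dense open subset of $\Sigma$. So the family defines a birational map from $W$ to $\Sigma$.

\begin{lemma}\label{lem:table}
Each $v_I$ is the product of a multivector that is regular and nonzero at $w_0$ and the function given in the following table.
\[
\begin{array}{c|cccc}
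|I\cap\{3,4,5\}| & 0&1&2&3\\ \hline
|I\cap\{1,2\}|=0 & 1&1&b&b^2\\
|I\cap\{1,2\}|=1 & 1&1&b&b^2c\\
|I\cap\{1,2\}|=2 & a&ab&ab^2&ab^3c
\end{array}
\]
\end{lemma}

\begin{proof}
We may assume $I\subset[5]$. Let $i\in\{1,2\}$, and let $k<l$ lie in $\{3,4,5\}$. At $w_0$ we have $v_i=e_1$ and $v_k=z_2=e_3$, which accounts for the entries $1$.

Write $v_l-v_k=b\,y_{kl}$ and $v_k-z_2=b\,y_k$. At $w_0$, the vector $y_{kl}$ lies in $E_{14}$ and has $e_4$-coefficient $1$, $\mu$, or $\mu-1$, which is nonzero. The vector $y_k$ has $e_2$-coefficient $-\kappa\neq0$. Now
\begin{align*}
v_{kl}&=b\;v_k\wedge y_{kl}, & v_{ikl}&=b\;v_i\wedge v_k\wedge y_{kl},\\
v_{12}&=a\;e_1\wedge z_2, & v_{12k}&=ab\;e_1\wedge z_2\wedge y_k,\\
v_{12kl}&=ab^2\,e_1\wedge z_2\wedge y_k\wedge y_{kl}, & v_{345}&=b^2\,e_3\wedge e_4\wedge z_5,\\
v_{1345}&=b^2c\;e_1\wedge e_3\wedge e_4\wedge e_5, & v_{12345}&=\kappa ab^3c\;e_1\wedge\dots\wedge e_5 .
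\end{align*}
Finally, using $ab=cd$,
\[
v_{2345}=b^2c\;e_3\wedge e_4\wedge(e_1\wedge e_5+\kappa\lambda d\;e_2\wedge e_1+\kappa ab\;e_2\wedge e_5).\qedhere
\]
\end{proof}

Thus the map from $W$ to $\Sigma$ is regular at $w_0$. Let $x_0$ be the image of $w_0$.

\begin{lemma}\label{lem:localring}
We have $\cO_{\Sigma,x_0}=\cO_{W,w_0}$.
\end{lemma}

\begin{proof}
The second ring dominates the first, so it suffices to show that the seven coordinates of $W$ are regular on $\Sigma$ at $x_0$. We read them off from ratios of Pl\"ucker coordinates whose denominators are nonzero at $x_0$. The lines $F_2$ and $F_4$ give $a$ and $b$. The space $F_{124}$, with Pl\"ucker vector $e_1\wedge z_2\wedge(e_4-\kappa e_2)$, gives $\kappa$. The space $F_{35}$ gives $\mu/\lambda$ and $c/\lambda$, and $F_{45}$ gives $(\mu-1)/\lambda$. So $1/\lambda$ is regular and nonzero at $x_0$, and we obtain $\lambda$, $\mu$, and $c$. Lastly, $F_{2345}$ gives $\kappa\lambda d$, and hence $d$.
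\end{proof}

\begin{theorem}\label{thm:sing}
For $n\ge4$, the map $\tilde X\to X$ is an isomorphism near $x_0$, and the singularity of $\tilde X$ there is, up to smooth factors, the vertex of the cone $ab=cd$. Consequently $\tilde X$ is nonsingular if and only if $n\le3$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:edge} and~\ref{lem:table}, an edge whose direction is not contained in $[5]$ has the unit ideal in $\cO_{W,w_0}$. The ideal of any other edge $\{Ki,Kj\}$ is generated by an entry of the following table.
\[
\begin{array}{l|cccc}
|K\cap[5]| & 0&1&2&3\\ \hline
\{i,j\}=\{1,2\} & a&ab&cd&d\\
i\in\{1,2\},\ j\in\{3,4,5\} & 1&1\text{ or }b&1\text{ or }c&1\\
i,j\in\{3,4,5\} & b&1\text{ or }b&1\text{ or }c&c
\end{array}
\]
Let $\beta$ be a face as in \ref{ss:faces}. If $L\not\subset[5]$, then $\cI_\beta$ pulls back to the unit ideal. Otherwise all edges of $\beta$ belong to one column of the table. Each of the two middle columns is totally ordered by divisibility. So is each outer column after its top entry is removed. If the top entry occurs, then $L$ contains $1$, $2$, and a third element, so an entry from the second row occurs as well; in the outer columns that entry is $1$. In all cases the pullback of $\cI_\beta$ equals the pullback of a single $\cI_\alpha\subset\cI_\beta$.

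By Lemmas~\ref{lem:slice} and~\ref{lem:localring}, the map $G\times W\to X$ is smooth at $(1,w_0)$, and the ideals are $G$-stable. By faithful flatness, each $\cI_\beta$ is invertible at $x_0$. This proves the first assertion. For $n=2,3$ the variety $\tilde X$ is nonsingular by \cite[1.3 and main theorem]{BGS}, and for $n=1$ it is $\proj^1\times\proj^1$.
\end{proof}

\section{The local variety $U$ and its blowups}\label{s:local}

\subsection{}
We use the chart and the edge coordinates of \cite[\S4]{BGS}, and recall them for general $n$. Let $U\subset X$ be the affine open set where each $F_I$ projects isomorphically onto the first $|I|$ coordinates. The map $G\times U\to X$ is smooth and surjective.

On $U$, the bundle $F_I$ has a unique section $s_I\in e_k+E_{\{k+1,\dots,N\}}$, where $k=|I|$. For an edge $\alpha=\{I,J\}$, uniqueness gives
\[
s_J-s_I=x_\alpha\,s_{I\cup J}
\]
for a function $x_\alpha$. Let $p_I$ be the minor of the matrix $(v_1,\dots,v_N)$ in the columns $I$ and the first $|I|$ rows, with $p_\varnothing=1$. Normalize each $\omega_I$ to have first coordinate $1$. Then the proof of Lemma~\ref{lem:edge} shows that $x_\alpha$ generates $\cI_\alpha$ on $U$, and that
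\[
x_\alpha=\pm\chi_\alpha,\qquad \chi_\alpha:=\frac{p_K\,p_{Kij}}{p_{Ki}\,p_{Kj}}\quad\text{for }\alpha=\{Ki,Kj\}.
\]

Let $B_u$ be the lower unitriangular group. The map $(s_{[1]},\dots,s_{[N]})\colon U\to B_u$ is equivariant, so $U\cong B_u\times U_0$, where $U_0$ is the fiber over $1$. The $x_\alpha$ are $B_u$-invariant, and they generate $\cO(U_0)$. Indeed, the graph of each $\Delta_k$ is connected, so descending induction on $|I|$ expresses every $s_I$ in terms of them, and $F_I$ is spanned by the $s_J$ with $J\subset I$.

\subsection{}
Let $\cF$ be the scheme of tuples of units $(p_I)_{I\ne\varnothing}$ that are Pl\"ucker vectors of a flag $V_1\subset\dots\subset V_N=\Bbbk^N$. Let $M\subset\cF$ be given by $p_1=\dots=p_N=1$. It is a closed subscheme of the torus $\T$ with coordinates $p_I$, $|I|\ge2$. Taking $V_k$ to be the span of the first $k$ rows, and scaling the columns, identifies $U_0\cap X^\circ$ with $M$.

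Let $Q$ be the monoid generated by the characters $\chi_\alpha$ of $\T$. It generates the whole character lattice, by induction on $|I|$. By the above, $U_0$ is the closure of $M$ in the toric scheme $Y_0=\Spec\Bbbk[Q]$.

A nonzero monomial ideal $\fm\subset\Bbbk[Q]$ has a blowup $Y\to Y_0$. Replacing each $\chi_\alpha$ by $\cI_\alpha$ in the generators of $\fm$ gives a monomial blowup $X_\fm\to X$. Over $U$ it is $B_u\times\bar M$, where $\bar M$ is the closure of $M$ in $Y$.

\begin{lemma}\label{lem:toric}
Given finitely many fractional ideals generated by characters of $\T$, there is an $S_N$-stable monomial ideal $\fm$ such that $Y$ is smooth, the given ideals become invertible on $Y$, and $X_\fm$ dominates $\tilde X$.
\end{lemma}

\begin{proof}
Add to the list the ideals $(\chi_\alpha\mid\alpha\text{ an edge of }\beta)$, and take the product of all $S_N$-translates. The normal fan of its Newton polyhedron is an invariant projective subdivision of the cone dual to $Q$. A rational fan invariant under a finite group has an invariant projective subdivision into unimodular cones \cite{AW}. Let $Y$ be the resulting smooth toric scheme. An invariant strictly convex integral support function defines a very ample line bundle on $Y$. Its sections form an $S_N$-stable fractional monomial ideal with blowup $Y$. Multiply this ideal by a power of $\prod_\alpha\chi_\alpha$ to obtain $\fm\subset\Bbbk[Q]$.
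\end{proof}

\subsection{}\label{ss:criterion}
Following Tevelev \cite{Tev}, let $\cM\subset Y\times\T$ be the closure of $\{(y,h)\in\T\times\T\mid hy\in M\}$. The map $(y,h)\mapsto(hy,h)$ identifies $\cM$ with $\bar M\times\T$. Therefore:
\begin{quote}
\emph{If $Y$ is smooth over $\Bbbk$ and $\cM\to Y$ is smooth, then $X_\fm$ is smooth over $\Bbbk$, and $X_\fm\smallsetminus X^\circ$ is a relative normal crossing divisor.}
\end{quote}
Write $y_I$ for the coordinates on $\T\subset Y$, and put $q_I=p_I/y_I$. Over an affine toric chart $\Spec A$ of $Y$, the coordinate ring of $\cM$ is the subring $A[q_I^{\pm1}]$ of $\cO(\T\times M)$.

\section{Nonsingularity}\label{s:nonsing}

We adjoin the $q_I$ one rank at a time, using the following lemma.

\begin{lemma}\label{lem:cramer}
Let $\cO$ be a domain, and let $L$ be an $r$-dimensional linear subspace of a coordinate space over its fraction field. Suppose that the coordinate functions $q_e$ are nonzero on $L$. Let $P_B$ denote the Pl\"ucker coordinates of $L$, and fix $B$ with $P_B\neq0$. Suppose that for each $e\notin B$, at most one of the ratios
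\[
P_{B-b+e}/P_B,\qquad b\in B,
\]
lies outside $\cO$. Let $\cO'$ be generated over $\cO$ by all these ratios. Then the ring $\cO[q_e^{\pm1}]$ of rational functions on $L$ is the coordinate ring of an open subset of $\A^r_{\cO'}$.
\end{lemma}

\begin{proof}
The $q_b$, $b\in B$, are algebraically independent, and by Cramer's rule
\[
q_e=\sum_{b\in B}\pm(P_{B-b+e}/P_B)\,q_b .
\]
Since each $q_b$ is inverted, we can solve this equation for the one exceptional ratio. Hence the ring in question is $\cO'[q_b\mid b\in B][1/\prod_eq_e]$.
\end{proof}

\subsection{}\label{ss:linear}
Let $\omega=(p_I)$ be the Pl\"ucker vector of $V_k$. The Pl\"ucker vectors of the spaces $V_{k+1}\supset V_k$ range over the linear space $L_k=\omega\wedge\Bbbk^N$. Call $L_k$ \emph{monomial} if its own Pl\"ucker coordinates can be scaled so that each is zero or, up to sign, a Laurent monomial in the $p_I$. This holds in the following cases.
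\begin{enumerate}
\item $k=1$. Here $p_{ij}=p_ip_j(\xi_j-\xi_i)$ with $\xi$ arbitrary, and the incidence matrix of a directed graph has all minors equal to $0$ or $\pm1$.
\item $k=N-1$, trivially, and $k=N-2$, where $L_k$ is the annihilator $V_k^\perp$.
\item $k=N-3$, provided $N\le5$. Here $L_k=\bigwedge^2V_k^\perp$.
\end{enumerate}
To check (3), let a $3$-space be the row space of a matrix with columns $u_1,\dots,u_N$ and minors $[ijk]$. Its exterior square is the row space of the matrix with columns $u_i\times u_j$, and
\begin{equation}\label{eq:det}
\det(u_i\times u_j,\;u_k\times u_l,\;u_r\times u_s)=[ijl][krs]-[ijk][lrs].
\end{equation}
If two of the three pairs share an index, say $k=i$, then this is zero or a monomial. For $N\le5$ two of the pairs always share an index.

\begin{theorem}\label{thm:four}
For $n\le4$, there is a symmetric monomial blowup of $X$ that dominates $\tilde X$, is smooth over $\Z$, and has relative normal crossing boundary.
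\end{theorem}

\begin{proof}
For $N\le5$ every $L_k$ is monomial. Rewrite $L_k$ in the coordinates $q_J=p_J/y_J$. Each nonzero Pl\"ucker coordinate then has the form
\[
P_B=\pm\, m_B\cdot(\text{a Laurent monomial in the $q_I$, $|I|=k$}),
\]
where $m_B$ is a Laurent monomial in the $y$'s. For each $k$ the $m_B$ generate a fractional ideal. Apply Lemma~\ref{lem:toric} to these ideals.

On an affine toric chart $\Spec A$ of $Y$, one of the $m_B$ divides all the others. With this choice of $B$, Lemma~\ref{lem:cramer} applies to $\cO=A[q_I^{\pm1}\mid |I|\le k]$ and gives $\cO'=\cO$. Thus $\cM\to Y$ is, over each chart, a tower of open subsets of affine spaces. It is smooth, and \ref{ss:criterion} applies.
\end{proof}

\subsection{}\label{ss:schon}
For the rest of this section $\Bbbk=\C$ and $N=6$. For a subvariety $R$ of a torus with coordinates $p_I$, and an integer vector $w$, put
\[
R_w=\Spec\C[t]\bigl[(t^{-w_I}p_I)^{\pm1}\bigr],
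\]
where the ring is a subring of $\cO(R)[t^{\pm1}]$. The fiber over $t=0$ is an \emph{initial degeneration} of $R$. One calls $R$ \emph{sch\"on} if $R_w\to\A^1$ is smooth for all $w$.

Let $\cG\subset\Gm^{20}$ be the variety of Pl\"ucker vectors of $3$-spaces in $\C^6$ with nonzero coordinates. It is sch\"on \cite{Lux,Cor}. (This also follows from Lemma~\ref{lem:cramer} over $\C[t]$. Pl\"ucker vectors of $(k+1)$-spaces in $\C^{m+1}$ are the same as those of flags $V_k\subset V_{k+1}\subset\C^m$, and \ref{ss:linear} covers $(k,m)=(1,4)$ and $(2,5)$.)

The new feature for $N=6$ is that the three pairs in \eqref{eq:det} can form a perfect matching $\pi$ of $[6]$. Let $\delta_\pi$ be the resulting binomial on $\cG$. We shall see that the fifteen divisors $\delta_\pi=0$ are mirrors of reflections, so that they can be linearized simultaneously. These reflections are classical in the moduli theory of cubic surfaces, where their mirrors parametrize surfaces with an Eckardt point; cf.\ \cite{Nar}.

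\begin{lemma}\label{lem:mirror}
Let $x\in\cG_w$ be a closed point over $t=0$. There are functions $z_1,\dots,z_4$ near $x$ such that $(t,z)\colon\cG_w\to\A^5$ is smooth at $x$, and each $\delta_\pi$ is a unit at $x$ times either $t^e$ or $t^e\ell_\pi(z)$. Here $e\in\Z$ depends on $\pi$, and $\ell_\pi$ is a nonzero linear form.
\end{lemma}

\begin{proof}
Let $H\subset\Gm^{20}$ be the subtorus acting by scaling the six columns, and let $\cG'=\cG/H$. This is a fourfold in the torus $\Gm^{20}/H$. Splitting the torus gives $\cG_w\cong\cG'_w\times H$, so $\cG'_w$ is smooth over $\A^1$. Let $x'$ be the image of $x$, and let $\cO$ be the local ring of $\cG'_w$ at $x'$.

The function $\delta_\pi/([123][456])$ descends to $\cG'$. Its zero scheme $Z_\pi$ is reduced, because $\delta_\pi$ is a nonzero linear form in $u_1$ for any admissible values of the other columns. Let $\bar Z_\pi$ be the closure of $Z_\pi\times\Gm$ in $\cG'_w$. The ring $\cO$ is regular and $t$ is prime in it. So $\delta_\pi$ is a unit times a power of $t$ times a local equation of $\bar Z_\pi$. It remains to treat the $\pi$ with $x'\in\bar Z_\pi$.

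Take $\pi=12|34|56$ for ease of notation. Let $\sigma_\pi$ send a $3$-space to its orthogonal complement for the symplectic form $dx_1\wedge dx_2+dx_3\wedge dx_4+dx_5\wedge dx_6$. This is induced by a signed permutation of the Pl\"ucker coordinates, and it descends to $\cG'$. Up to sign it inverts the nonconstant function $[123][456]/([124][356])$, so it is not the identity.

At a point of $Z_\pi$ the vectors $u_1\times u_2$, $u_3\times u_4$, $u_5\times u_6$ are dependent, and no two are proportional. After scaling columns their sum is zero, which says that the $3$-space is Lagrangian. Hence $\sigma_\pi$ fixes $Z_\pi$ pointwise.

Let $\chi$ be a character of $\Gm^{20}/H$, and write $\sigma_\pi^*\chi=\pm\chi'$. Then $\chi=\pm\chi'$ on $Z_\pi$. Both $t^{-w(\chi)}\chi$ and $t^{-w(\chi')}\chi'$ are units on $\bar Z_\pi$, and $t$ vanishes at $x'\in\bar Z_\pi$. Therefore $w(\chi)=w(\chi')$. It follows that $\sigma_\pi$ acts on $\cG'_w$, fixing $t$ and every point of $\bar Z_\pi$.

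The $\sigma_\pi$ with $x'\in\bar Z_\pi$ generate a finite group, since they come from signed permutations, and this group fixes $x'$. Let $\mathfrak n$ be the maximal ideal of $\cO$. Choose an invariant complement to $\mathfrak n^2+\C t$ in $\mathfrak n$, with basis $z_1,\dots,z_4$. Then $t,z_1,\dots,z_4$ are local parameters. As $\sigma_\pi\neq1$, some $\ell_\pi=\sigma_\pi^*z_i-z_i$ is a nonzero linear form in $z$. It vanishes on the divisor $\bar Z_\pi$ and is prime in $\cO$, so it is a local equation of $\bar Z_\pi$.
\end{proof}

\begin{proposition}\label{prop:schon}
For $N=6$, the varieties $\cF$ and $M$ are sch\"on.
\end{proposition}

\begin{proof}
Since $\cF\cong M\times\Gm^6$ by a monomial change of coordinates, it suffices to treat $\cF$. Fix $w$ and put $q_I=t^{-w_I}p_I$. Smoothness over $t\neq0$ is clear. The $q_I$ with $|I|=3$ define $\cG_w$. Let $\cO$ be its local ring at a point $x$ as in Lemma~\ref{lem:mirror}.

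The Pl\"ucker vector of $V_2$ ranges over $\bigwedge^2V_3$. Write this space in the coordinates $q_{ij}$. Its Pl\"ucker coordinates $P_B$ are indexed by triples $B$ of pairs. By \eqref{eq:det}, if $B$ is not a perfect matching, then $P_B$ is zero or a unit times a power of $t$. Among these $B$, choose one with $P_B\neq0$ and the least exponent. For a pair $e\notin B$, at most one of the triples $B-b+e$ is a perfect matching, since two perfect matchings of $[6]$ with two pairs in common are equal. So Lemma~\ref{lem:cramer} applies. Each exceptional ratio is a unit times a power of $t$ times some $\delta_\pi$.

The Pl\"ucker vector of $V_4$ ranges over $\bigwedge^2V_3^\perp$. Passing to the annihilator only changes the sign of each product $[I][I^c]$, and thus of each $\delta_\pi$. So the same argument applies again. After both steps we have an open subset of $\A^6$ over
\[
\cO'=\cO[c_1,\dots,c_m],
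\]
where each $c_j$ is a power of $t$ or has the form $t^{e_j}\ell_j(z)$ with $\ell_j$ linear.

If some $c_j$ is a negative power of $t$, there are no points over $t=0$. Otherwise consider the $\C[t]$-module spanned by the $z_i$ and the $t^{e_j}\ell_j$. It is free of rank $4$, and the $\C[t]$-algebra $P\subset\C[t^{\pm1},z]$ that it generates is a polynomial ring on a basis. By flatness $\cO'=\cO\otimes_{\C[t,z]}P$. This is a localization of a smooth $P$-algebra, and hence of a smooth $\C[t]$-algebra.

Finally, the Pl\"ucker vectors of $V_1$, $V_5$, and $V_6$ range over $V_2$, $V_4^\perp$, and a line. The Pl\"ucker coordinates of these spaces are units times powers of $t$, so Lemma~\ref{lem:cramer} applies with no exceptional ratios.
\end{proof}

\begin{theorem}\label{thm:five}
For $n=5$, there is a symmetric monomial blowup of the complex variety $X$ that dominates $\tilde X$, is nonsingular, and has normal crossing boundary.
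\end{theorem}

\begin{proof}
We use the Hilbert scheme as in \cite{Tev}. Embed $\T$ in a projective space in the standard way. Sending $y$ to the closure of $y^{-1}M$ maps $\T$ to a Hilbert scheme. In an equivariant projective embedding of the latter, this map is given by scalar multiples of characters. By Lemma~\ref{lem:toric} we may choose $\fm$ so that it extends to $Y$. The pullback of the universal family is flat over $Y$, so its intersection with $Y\times\T$ is $\cM$. Thus $\cM\to Y$ is flat.

Every $\T$-orbit of $Y$ contains the limit at $t=0$ of some one-parameter subgroup $t^w$. By flatness, the pullback of $\cM$ along this map $\A^1\to Y$ is $M_w$. By equivariance and Proposition~\ref{prop:schon}, all fibers of $\cM\to Y$ are smooth. Now apply \ref{ss:criterion}.
\end{proof}

\section{Obstructions}\label{s:obs}

\subsection{}
By a \emph{smooth equivariant resolution of $X$ over $\Z$} we mean a smooth proper $\Z$-scheme $X'$ with a $G$-action, together with an equivariant morphism $X'\to X$ that is an isomorphism over $X^\circ$. No action of $S_N$ is required.

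\begin{theorem}\label{thm:Z}
The space $X$ has a smooth equivariant resolution over $\Z$ if and only if $n\le4$.
\end{theorem}

\begin{proof}
Existence is Theorem~\ref{thm:four}. Suppose that $N\ge6$ and that $X'$ exists. Choose $\bar h\in\GL_N(\F_2)$ whose upper left $3\times6$ block has as columns the six nonzero vectors of $\F_2^3$ other than $(0,0,1)$. Regard $\bar h$ as a point of $X^\circ\subset X'$. Let $\Gm$ act through $\gamma(t)=\operatorname{diag}(t,t^2,\dots,t^N)$. By properness, the orbit map of $\bar h$ extends to an equivariant map $f\colon\A^1_{\F_2}\to X'$.

Since $X'$ is smooth and $\A^1$ is affine, $f$ lifts to $\A^1_{\Z/4}$. The lifts form a torsor under $\Gamma(f^*T_{X'/\Z})$. The obstruction to an equivariant lift lies in $H^1(\Gm,\Gamma(f^*T_{X'/\Z}))$, which vanishes because $\Gm$ is linearly reductive. Let $\tilde f$ be an equivariant lift. The point $\tilde f(1)$ lies in $X^\circ$, so it is represented by a matrix $h\in\GL_N(\Z/4)$ lifting $\bar h$.

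We claim that each minor $p_I(h)$ is zero or a unit. Let $k=|I|$. Some Pl\"ucker coordinate $\phi_J$ of $\tilde f^*F_I$ is invertible at the origin, and hence everywhere by equivariance. Then $\phi_{[k]}/\phi_J\in(\Z/4)[t]$ is homogeneous of degree $\sum_{i\le k}i-\sum_{j\in J}j$. This degree is negative unless $J=[k]$. So the ratio is $0$ or $1$, and evaluating at $t=1$ proves the claim.

Take the six columns of the upper left $3\times6$ block of $h$, together with $(0,0,1)$. These are seven vectors $u_\epsilon\in(\Z/4)^3$ lifting the nonzero vectors $\epsilon\in\F_2^3$. The determinant of any three of them is $\pm p_I(h)$ with $|I|=2$ or $3$. So it is zero whenever it is zero modulo $2$. After a change of basis and scaling, $u_{100},u_{010},u_{001}$ are the standard basis and $u_{111}=(1,1,1)$. The vanishing determinants then force $u_{110},u_{101},u_{011}$ to be unit multiples of $(1,1,0)$, $(1,0,1)$, $(0,1,1)$. These three vectors have determinant $-2$, which is zero modulo $2$ but not in $\Z/4$. This is a contradiction.
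\end{proof}

\subsection{}
We return to $\Bbbk=\C$, with $N\ge 4$. For $x\in X^\circ$ represented by a matrix $h$, let $r_1(I)$ and $r_2(I)$ be the ranks of the submatrices of $h$ in the columns $I$ and the first $2$, respectively $N-2$, rows. We call the pair of functions $(r_1,r_2)$ the \emph{type} of $x$. The points of a given type form a reduced locally closed subvariety, which we call a \emph{stratum}. These are flag matroid strata in the sense of \cite{GGMS}, pulled back to $X^\circ$.

We use the theorem of Bia{\l}ynicki-Birula \cite{BB} in the following form. Let $\Gm$ act on a nonsingular projective variety. For each connected component of the fixed locus, the points whose limit as $t\to0$ lies in that component form a nonsingular irreducible locally closed subvariety, called a \emph{cell}.

\begin{proposition}\label{prop:strata}
If a monomial blowup of $X$, or its normalization, is nonsingular, then every stratum is nonsingular.
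\end{proposition}

\begin{proof}
Let $X'$ be the nonsingular variety, and let $\Gm$ act through
\[
\gamma(t)=\operatorname{diag}(1,1,t,\dots,t,t^2,t^2).
\]
For $x\in X^\circ$, the limit of $\gamma(t)F_I(x)$ is a graded subspace with pieces of dimensions $r_1(I)$, $r_2(I)-r_1(I)$, and $|I|-r_2(I)$. These dimensions are locally constant on the fixed locus of $X'$. So for each cell $C$, the irreducible set $C\cap X^\circ$, if nonempty, lies in a single stratum.

Conversely, let $R$ be a stratum, and let $R'$ be the normalization of one of its irreducible components. Locally on $R'\times\A^1$, we have
\[
\gamma(t)v_I=t^{\,2|I|-r_1(I)-r_2(I)}\,\omega_I
\]
with $\omega_I$ regular and nowhere zero. Hence $(x,t)\mapsto\gamma(t)x$ extends to a morphism $R'\times\A^1\to X$, under which each $\fa_I$ pulls back to a power of $(t)$. By Lemma~\ref{lem:edge}, the same holds for any sum of products of edge ideals. So the morphism lifts to the monomial blowup. It lifts to the normalization too, because its source is normal and its image meets $X^\circ$.

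Restricting to $t=0$ shows that each irreducible component of $R$ lies in a single cell. Since cells are disjoint, so does each connected component. By the first paragraph, that connected component equals $C\cap X^\circ$, which is nonsingular.
\end{proof}

\begin{theorem}\label{thm:seven}
For $n\ge7$, every monomial blowup of the complex variety $X$ is singular, and so is its normalization.
\end{theorem}

\begin{proof}
We exhibit a singular stratum. For $h\in G$, let $u_1,\dots,u_N\in\C^2$ be the columns of the first two rows of $h$. Let $u'_1,\dots,u'_N\in\C^2$ be the rows of the last two columns of $h^{-1}$. The map $h\mapsto(u,u')$ is a smooth surjection onto the homogeneous space of pairs of spanning configurations with
\[
\sum_iu_i\otimes u_i'=0.
\]
The type of $h$ is equivalent to the pair of matroids of $u$ and $u'$, since $r_2$ is the rank function of the dual of the second matroid.

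Consider the following type. In both configurations the vectors with $i>8$ are zero, and the others are nonzero, with parallel classes $12|34|56|78$. The group $\GL_2\times\GL_2$ acts transitively on the positions of the first three classes. So up to smooth factors we may assume that $u_i=\lambda_if_k$ and $u_i'=\mu_if'_k$ for $i\in\{2k-1,2k\}$, where $\lambda_i,\mu_i\in\C^\times$ and
\[
f=\bigl((1,0),(0,1),(1,1),(1,\xi)\bigr),\qquad f'=\bigl((1,0),(0,1),(1,1),(1,\eta)\bigr),
\]
with $\xi,\eta\neq0,1$. Put $c_k=\lambda_{2k-1}\mu_{2k-1}+\lambda_{2k}\mu_{2k}$. The map $(\lambda,\mu)\mapsto c$ is a smooth surjection $(\C^\times)^{16}\to\C^4$. The equation $\sum u_i\otimes u'_i=0$ becomes
\[
c_1+c_3+c_4=c_3+\eta c_4=c_3+\xi c_4=c_2+c_3+\xi\eta c_4=0 .
\]
Eliminating $c_1,c_2,c_3$ leaves the single equation $c_4(\xi-\eta)=0$. This hypersurface is singular along $c_4=\xi-\eta=0$. So the stratum is singular, and Proposition~\ref{prop:strata} completes the proof.
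\end{proof}

\end{document}
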